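\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\cC}{{\EuScript C}}
\newcommand{\cD}{{\EuScript D}}
\newcommand{\cE}{{\EuScript E}}
\newcommand{\cM}{{\EuScript M}}
\newcommand{\cN}{{\EuScript N}}
\newcommand{\cZ}{{\EuScript Z}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tens}{\otimes}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\he}{\simeq}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
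\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hEnd}{hEnd}

\begin{document}

\title[A complete invariant for topological equivalences]{A complete
algebraic invariant for topological equivalences of differential
graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two differential graded algebras $A$ and $B$ are topologically
equivalent if their Eilenberg-Mac\,Lane ring spectra $HA$ and $HB$ are
weakly equivalent.  Dugger and Shipley discovered that this is weaker
than quasi-isomorphism.  We prove, under a finiteness hypothesis, that
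$A$ and $B$ are topologically equivalent if and only if the dgas
$H\Z\sm HA$ and $H\Z\sm HB$ are quasi-isomorphic.  The same
construction turns Quillen equivalence of additive model categories
into additive Quillen equivalence.  Under the same hypothesis, we show
that topologically equivalent dgas which both lift to the sphere
spectrum are quasi-isomorphic.

These results come from a cancellation theorem.  For certain double
loop spaces $G$, a ring spectrum $A$ is determined by its group ring
$A\sm G_+$, both up to weak equivalence and up to Morita equivalence.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{se:intro}

Two differential graded algebras (dgas) $A$ and $B$ are called
\dfn{topologically equivalent} if the associated ring spectra $HA$ and
$HB$ are weakly equivalent.  Quasi-isomorphic dgas have this property,
and Dugger and Shipley found that the converse fails \cite{tpwe}.  For
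instance, the dga $\Z[e;de=2]/(e^4)$ is topologically equivalent to its
homology although it is not formal.

The distinction governs the comparison of additive model categories.
In \cite{enrich} an endomorphism dga $\hEnd_{dga}(X)$ is attached to
each object $X$ of a stable, combinatorial, additive model category.
Its quasi-isomorphism type is preserved by \dfn{additive Quillen
equivalences}, meaning zig-zags that stay among additive model
categories.  An arbitrary Quillen equivalence preserves only its
topological equivalence class.  So in order to know when two algebraic
model categories have the same homotopy theory, one must understand a
relation defined by maps of spectra which need not be linear.  Dugger
and Shipley point out that they have no general method for recognizing
this relation \cite[1.6]{tpwe}.

We show here that a single functor converts topological equivalence
into quasi-isomorphism.  For a dga $A$ set
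\[ Q(A)=H\Z\sm HA. \]
This is an $H\Z$-algebra through the left factor, and so by \cite{S} it
is again a dga.  Its quasi-isomorphism type plainly depends only on the
ring spectrum $HA$.  Our main theorem says that this invariant is
complete.

\begin{remark}
The functor $Q$ belongs to algebra.  If dgas are modeled by ring objects
in symmetric spectra of simplicial abelian groups, then $Q$ is the
derived functor of `forget the addition, then take reduced free abelian
groups'; see \cite[8.1]{enrich}.  For an ordinary ring it is the cubical
$Q$-construction of Eilenberg and Mac\,Lane, by a theorem of Horel and
Ramzi \cite{HR}.
\end{remark}

\subsection{Statement of the results}
We need a finiteness hypothesis.  Call a pair of dgas \dfn{admissible}
if both satisfy (F1) or both satisfy (F2):
\begin{itemize}
\item[(F1)] The homology $H_i$ vanishes for $i\ll 0$, and for $i\leq 0$
multiplication by any prime on $H_i$ has finite kernel and cokernel.
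\item[(F2)] The dga is defined over a field, and its total homology is
finite-dimensional.
\end{itemize}
Condition (F1) says nothing about positive degrees.  It holds for every
non-negatively graded dga whose $H_0$ is a finitely generated abelian
group.  Condition (F2) covers the generators of all smooth and proper
dg-categories over any field.

\begin{thm}
\label{th:main}
For an admissible pair of dgas $A$ and $B$, the following are
equivalent:
\begin{enumerate}[(a)]
\item $A$ and $B$ are topologically equivalent;
\item $Q(A)$ and $Q(B)$ are quasi-isomorphic;
\item $Q(A)$ and $Q(B)$ are topologically equivalent.
\end{enumerate}
\end{thm}

Descent theory recovers $HA$ from $Q(A)$ together with a coherent
coaction of $H\Z\sm H\Z$.  The content of the theorem is that the
coaction can be discarded: the quasi-isomorphism in (b) is not asked to
respect even a single Steenrod operation.  This is special to dgas.  For
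example, the square-zero extensions of the sphere spectrum by
$S^1\cup_\eta e^3$ and by $S^1\vee S^3$ are different ring spectra which
give the same dga after smashing with $H\Z$.

There is a parallel statement for model categories.  It does not follow
formally from Theorem~\ref{th:main}, since a compact generator for the
$Q(B)$-modules need not be extended from $B$.

\begin{thm}
\label{th:model}
Let $\cM$ and $\cN$ be stable, combinatorial, additive model categories
with compact generators $X$ and $Y$.  Assume that $A=\hEnd_{dga}(X)$ and
$B=\hEnd_{dga}(Y)$ form an admissible pair.  Then $\cM$ and $\cN$ are
Quillen equivalent if and only if the model categories of
$Q(A)$-modules and $Q(B)$-modules are additively Quillen equivalent.
\end{thm}

The same method shows that the two equivalence relations agree on a
large class of dgas.  Following \cite{Ba}, an \dfn{extension dga} is one
of the form $H\Z\sm R$ for a ring spectrum $R$.

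\begin{thm}
\label{th:extension}
Let $A$ and $B$ be an admissible pair of extension dgas.  If $A$ and $B$
are topologically equivalent then they are quasi-isomorphic.  If their
module categories are Quillen equivalent then they are additively
Quillen equivalent.
\end{thm}

These theorems have analogues for dgas over $\F_p$, which are included
in Theorem~\ref{th:general}.  Some finiteness is necessary:
Example~\ref{ex:hochster} gives non-negatively graded dgas which satisfy
(c) of Theorem~\ref{th:main} but not (a).  We do not know whether (b)
implies (a) for arbitrary dgas.

The proofs have two ingredients.  The first is the theorem of Mahowald
and Hopkins that $H\Z$ is a Thom spectrum over
$G=\Omega^2(S^3\langle 3\rangle)$.  It identifies the ring spectrum
underlying $Q(A)$ with the group ring $HA\sm G_+$.  The second, which
takes up most of the paper, is Theorem~\ref{th:cancel}.  It says that
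$G$ can be cancelled from an equivalence, or from a Morita equivalence,
between such group rings.

\subsection{Earlier work}
Topologically equivalent $\mathbb Q$-dgas are quasi-isomorphic
\cite[1.7]{tpwe}.  In general, smashing with an Eilenberg-Mac\,Lane
spectrum has been used to show that dgas are {\it not\/} topologically
equivalent, as in \cite[4.7]{curious}.  We know of no earlier result in
the converse direction.

The closest precedent for Theorem~\ref{th:extension} is due to
Bay{\i}nd{\i}r \cite{Ba}.  He proves that topological equivalence
implies quasi-isomorphism when one of the dgas is extended from a ring
spectrum that is a wedge of spheres.  He obtains the same conclusion for
extension $\F_p$-dgas whose homology vanishes in the degrees of the
generators of the dual Steenrod algebra.  Those hypotheses force a
certain natural map to be an equivalence.  We make no assumption of
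this kind, but we need both dgas to be extensions.  This cannot be
avoided, because $H\Z\sm H\F_2$ gives two dgas which are not
quasi-isomorphic \cite[5.6]{tpwe}.

The form of our statements was suggested by the cancellation theorems of
Lov\'asz \cite{Lo}.  For finite relational structures he shows that if
$X\times C\iso Y\times C$ then there is such an isomorphism over $C$,
and that $X\iso Y$ if in addition both map to $C$.  His proofs count
maps into a categorical product, and do not apply to smash products of
associative rings.  Our argument is modeled instead on the cancellation
of modules whose endomorphism rings have stable range one \cite{E}.  For
the cancellation of polynomial variables from ordinary algebras with
artinian center, see \cite{LWZ, LuWZ}.

\subsection{Organization of the paper}
Section~\ref{se:actions} describes modules over a group ring as local
systems, and introduces central actions.  Section~\ref{se:linear}
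assigns a `linear term' to a central action, and determines how it
depends on the way the category is presented as modules over a group
ring.  The cancellation theorem is proved in Section~\ref{se:cancel}.
The results stated above are deduced from it in Section~\ref{se:apps}.

\subsection{Notation and terminology}
We use the language of $\infty$-categories \cite{HA}, so all
constructions are derived.  From now on we omit the letter $H$, and
identify dgas over $\Z$ or $\F_p$ with algebra spectra by \cite{S}.  The
ground ring $k$ is always the sphere spectrum $\Sph$, or $\Z$, or
$\F_p$.  A \dfn{residue field} of $k$ is a finite prime field receiving
a map from $k$.  Algebras are associative, and gradings are homological.
For a loop space $G$ and a $k$-algebra $A$ we write $A[G]=A\sm G_+$.

Every category we consider is of the form $\Mod_A$ for a $k$-algebra
$A$.  Functors are $k$-linear and preserve colimits, so they correspond
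to bimodules \cite[4.8.4]{HA}.  The symbols $\Hom$ and $\End$ denote
mapping spectra.  Two $k$-algebras are \dfn{Morita equivalent} over $k$
if there is an equivalence $\Mod_A\he\Mod_B$ of this kind.  This happens
exactly when $A\he\End(X)$ as $k$-algebras for some compact generator
$X$ of $\Mod_B$.


\section{Local systems and central actions}
\label{se:actions}

In this section and the next two we fix a $2$-connected pointed space
$W$ with finitely generated homotopy groups, and we put $M=\Omega W$ and
$G=\Omega M$.  Thus $M$ is a simply connected group and $G$ is a
connected double loop space.  Here we construct the self-equivalences
of $\Mod_{B[G]}$ that will later be used to correct a given equivalence.

\subsection{Local systems}
Let $\cD=\Mod_B$, and write $\cD[G]=\Fun(M,\cD)$.  For $x\in M$ let
$\eta_x\colon\cD\ra\cD[G]$ be left adjoint to the evaluation functor
$\ev_x$, and write $\eta$ for $\eta_x$ at the basepoint.  Let
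$\eps\colon\cD[G]\ra\cD$ be the colimit functor.  It is left adjoint to
the constant diagram functor $\const$, and $\eps\eta\he\id$.

The object $\eta B$ is a compact generator with endomorphism algebra
$B[G]$.  So $\cD[G]\he\Mod_{B[G]}$, and $\eta$ and $\eps$ are extension
of scalars along $B\ra B[G]\ra B$.  Both functors take compact
generators to compact generators.

\begin{defn}
A \dfn{central action} of $G$ on a category $\cE$ is a pointed map
$\gamma\colon M\ra\Aut(\cE)$, where the space of self-equivalences is
based at the identity.  We write $\Gamma(\cE)$ for the set of pointed
homotopy classes of such maps.  It is a group under pointwise
composition.
\end{defn}

Looping a central action gives a map of groups from $G$ to the
automorphisms of the identity functor, and this explains the name.  The
map $\gamma$ itself is not required to be multiplicative.  We will use
four constructions.
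\begin{enumerate}[(1)]
\item The group $M$ acts on itself, and hence on $\cD[G]$.  This gives
the \dfn{translation action} $b\in\Gamma(\cD[G])$, which satisfies
$b(x)\eta\he\eta_x$.  On $\eta B$ it induces the standard map
$k[G]\ra B[G]$.
\item Any $y\in\Gamma(\cD)$ induces $y[G]\in\Gamma(\cD[G])$, by applying
each $y(x)$ to all the values of a local system.  The assignment
$y\mapsto y[G]$ is a group homomorphism.
\item If $\gamma\in\Gamma(\cD[G])$ then $x\mapsto\eps\gamma(x)\eta$ is a
central action on $\cD$.  Its values are equivalences because $M$ is
connected.  The \dfn{projection} of $\gamma$ is
\[ \pr_\cD(\gamma)=(\eps\gamma\eta)[G]\in\Gamma(\cD[G]). \]
\item If $y\in\Gamma(\cD)$, the \dfn{shear} $\theta_y$ is the
self-equivalence of $\cD[G]$ given by $(\theta_yX)(x)=y(x)(X(x))$.
\end{enumerate}

\begin{lemma}
\label{le:shear}
Let $y\in\Gamma(\cD)$.  Then $\theta_y\eta\he\eta$, and the central
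actions $\theta_y b\,\theta_y^{-1}$ and $b\cdot y[G]$ give homotopic
pointed maps $M\ra\Fun(\cD,\cD[G])$ after composition with $\eta$.
\end{lemma}

\begin{proof}
By definition $\ev_x\theta_y^{-1}\he y(x)^{-1}\ev_x$, naturally in $x$.
Passing to left adjoints gives $\theta_y\eta_x\he\eta_x y(x)$.  At the
basepoint this is the first claim.  For the second we have natural
equivalences
\[ \theta_y b(x)\theta_y^{-1}\eta\he\theta_y b(x)\eta\he\theta_y\eta_x
\he\eta_x y(x)\he b(x)\,\eta\, y(x)\he b(x)\,y[G](x)\,\eta. \]
At the basepoint the composite is the identity of $\eta$, because the
equivalence $\theta_y\eta\he\eta$ is used once in each direction.
\end{proof}

\begin{lemma}
\label{le:orbits}
Let $X\in\cD[G]$ be compact, and let $G$ act on the spectrum $\End(X)$
by composition with the translation action.  Then
$\End(X)\ra\End(\eps X)$ factors through an equivalence
$\End(X)_{hG}\he\End(\eps X)$.
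\end{lemma}

\begin{proof}
There are equivalences $\eps b(x)\he\eps$, natural in $x$.  So the units
of the adjunction assemble into a natural map
\[ \colim_{x\in M}b(x)X\lra\const(\eps X). \]
For $X=\eta B$ this is the equivalence $\colim_x\eta_xB\he\const(B)$.
Both sides preserve colimits, so it is an equivalence for every $X$.
When $X$ is compact we obtain
\[ \End(X)_{hG}=\colim_{x\in M}\Hom(X,b(x)X)\he\Hom(X,\const(\eps X))
\he\End(\eps X).\qedhere \]
\end{proof}


\section{The linear term of a central action}
\label{se:linear}

The group $\Gamma(\cD[G])$ is complicated.  The goal of this section is
to map it to a commutative ring in such a way that the projections
become linear operations.  The outcome is Corollary~\ref{co:rules}.

We make the following assumption on $G$ here and in
Section~\ref{se:cancel}:
\begin{itemize}
\item[(G)] For each residue field $F$ of $k$, the indecomposables of the
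algebra $H_*(G;F)$ have dimension at most one in each degree.
\end{itemize}
Fix a residue field $F$.  Tensor products in this section are over $F$.
Put $\Lambda=F[G]$ and $H=\pi_*\Lambda=H_*(G;F)$, so that $H$ is a
connected, graded-commutative algebra of finite type.  Choose a minimal
set of homogeneous generators for $H$, and a basis for $H$ made of
monomials in them.  Fix one of the generators $\xi$, and let $m>0$ be
its degree.

\subsection{Centers}
Let $B$ be a bounded below $k$-algebra and let $\cD=\Mod_B$.  Write
$\bar B=F\sm_kB$ and $\bar\cD=\Mod_{\bar B}$, and define
\[ \cZ(\cD)=\pi_*\End(\id_{\bar\cD}). \]
This graded-commutative ring is the Hochschild cohomology of $\bar B$
over $F$, and it depends only on the category $\cD$.  An element $z$ has
a value $z(X)$ on each object $X\in\bar\cD$, lying in the graded center
of $\pi_*\End(X)$.  There is a ring map $\cZ(\cD)\ra\cZ(\cD[G])$, which
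we write as $z\mapsto z[G]$.

By looping and extending scalars, a central action
$\gamma\in\Gamma(\cE)$ gives a ring map $\gamma_*\colon H\ra\cZ(\cE)$.
The product in $\Gamma(\cE)$ corresponds to convolution with respect to
the diagonal of $H$.  In particular
\[ (\gamma\gamma')_*\xi=\gamma_*\xi+\gamma'_*\xi+
(\text{products of two elements of positive degree}). \tag{$*$} \]

An element $z\in\cZ(\cD[G])$ can be restricted along $\eta$.  The result
is a map of $\bar B$-bimodules $\bar B\ra\bar B\tens\Lambda$.  The
target is a sum of shifts of $\bar B$ indexed by our basis of $H$.  This
sum is also a product, because $\bar B$ is bounded below and $H$ has
finite type.  So the restriction of $z$ is a possibly infinite sum
\[ \sum_h z_h\tens h,\qquad z_h\in\cZ(\cD),\quad |z_h|=|z|-|h|. \]
We call this the \dfn{expansion} of $z$.  The expansion of
$w[G]\cdot b_*h$ is $w\tens h$.  Since $\eps$ is induced by the
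augmentation of $\Lambda$, we have
\[ \pr_\cD(\gamma)_*\xi=(\gamma_*\xi)_1[G]. \tag{$**$} \]

\subsection{Linear terms}
Let $Z(B)$ be the graded center of $\pi_*\bar B$, and let $R_F(B)$ be
the quotient of $Z(B)_0$ by its nilradical.  Elements of $Z(B)$ of
negative degree are nilpotent.  So the map $Z(B)\ra R_F(B)$ which kills
all nonzero degrees is a ring homomorphism.  Likewise there is a ring
homomorphism from $H$ to the square-zero extension $F\oplus F\xi$,
killing all the basis elements except $1$ and $\xi$.

The graded center of $\pi_*\bar B\tens H$ is $Z(B)\tens H$.  Evaluation
on $\eta\bar B$ therefore gives a homomorphism of graded rings
\[ \cZ(\cD[G])\lra Z(B)\tens H\lra R_F(B)\oplus R_F(B)\xi. \]
We write it as $c\mapsto\bar c$ in degree $0$, and as
$z\mapsto\beta(z)\xi$ in degree $m$.  The element $\beta(z)\in R_F(B)$ is
the \dfn{linear term} of $z$.  In terms of the expansion,
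$\beta(z)=\overline{z_\xi[G]}$.  For a central action $\gamma$ on
$\cD[G]$ we put $\beta(\gamma)=\beta(\gamma_*\xi)$.

\begin{lemma}
\label{le:linear}
Linear terms have the following properties.
\begin{enumerate}[(a)]
\item If $z$ and $z'$ have nonzero degrees with sum $m$, then
$\beta(zz')=0$.  If $|c|=0$ and $|z|=m$, then
$\beta(cz)=\bar c\,\beta(z)$.
\item The map $\beta\colon\Gamma(\cD[G])\ra R_F(B)$ is a homomorphism to
the additive group.  It satisfies $\beta(b)=1$, and $\beta(y[G])=0$ for
all $y\in\Gamma(\cD)$.
\item An element $c$ of degree $0$ has $\bar c=0$ if and only if $c(X)$
is nilpotent for every compact object $X$ of $\bar\cD[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the target of our ring homomorphism is a
square-zero extension.  Part (b) follows from (a), from $(*)$, and from
the expansions of $b_*\xi$ and $w[G]$.

For (c), the value $c(\eta\bar B)$ is the sum of a term in
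$Z(B)_0\tens 1$ and of terms in $Z(B)_{-j}\tens H_j$ with $j>0$.  The
latter are nilpotent.  So $\bar c=0$ if and only if $c(\eta\bar B)$ is
nilpotent.  The objects on which $c$ is nilpotent form a thick
subcategory, and $\eta\bar B$ is a compact generator.
\end{proof}

\subsection{Comparing two presentations}
\label{se:two}
Now let $A$ be a second bounded below $k$-algebra, let $\cC=\Mod_A$, and
suppose given an equivalence $\Phi\colon\cC[G]\ra\cD[G]$.  We use $\Phi$
to identify the two sides with a single category $\cE$.  There are then
two translation actions $a,b\in\Gamma(\cE)$, two projections $\pr_\cC$
and $\pr_\cD$, and two linear terms $\alpha$ and $\beta$.  In each case
the first comes from $\cC$ and the second from $\cD$.

Let $R$ be the quotient of $\cZ_0(\cE)$ by the ideal of elements which
are nilpotent on all compact objects.  By Lemma~\ref{le:linear}(c), $R$
is a subring of both $R_F(A)$ and $R_F(B)$.  The formula
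$\beta(z)=\overline{z_\xi[G]}$ shows that $\beta$ takes values in $R$,
and by symmetry so does $\alpha$.  Define
\[ t=\alpha(b)\in R \qquad\text{and}\qquad s=\beta(a)\in R. \]

We want to compute $\alpha(z)$ from the expansion of $z$ with respect to
$\cD$.  This is easy when $\Phi$ takes $\eta A$ to $\eta B$.  In general
there is a difficulty, since an element whose expansion is zero may have
a nonzero value on $\eta\bar A$.  The following lemma deals with this.

\begin{lemma}
\label{le:approx}
Let $z\in\cZ_m(\cD[G])$, and let $X$ be a compact object of
$\bar\cD[G]$.  For every sufficiently large $n$ there is an element $w$
of degree $m$, lying in the ideal generated by the elements of negative
degree, such that
\[ z \qquad\text{and}\qquad \sum_{|h|\leq n}z_h[G]\cdot b_*h\;+\;w \]
have the same value on $X$.
\end{lemma}

We give the proof after drawing the consequences.

\begin{prop}
\label{pr:change}
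Let $z\in\cZ_m(\cE)$ have expansion $\sum z_h\tens h$ with respect to
$\cD$.  Then
\[ \alpha(z)=\alpha(z_1[G])+t\,\beta(z). \]
In particular, $\alpha(z)$ depends only on this expansion.
\end{prop}

\begin{proof}
Apply Lemma~\ref{le:approx} with $n\geq m$ to the generator
$X=\eta\bar A$ which is used to define $\alpha$.  By
Lemma~\ref{le:linear}(a), $\alpha$ kills $w$ and kills the terms with
$|h|\neq 0,m$.  It also kills the terms with $|h|=m$ and $h\neq\xi$,
since such an $h$ is decomposable by (G).  The term with $h=1$ gives
$\alpha(z_1[G])$.  The term with $h=\xi$ gives
$\overline{z_\xi[G]}\,\alpha(b_*\xi)=\beta(z)\,t$.
\end{proof}

\begin{cor}
\label{co:rules}
For $\gamma\in\Gamma(\cE)$ one has
\begin{align*}
\alpha(\pr_\cD\gamma)&=\alpha(\gamma)-t\,\beta(\gamma), &
\beta(\pr_\cD\gamma)&=0,\\
\beta(\pr_\cC\gamma)&=\beta(\gamma)-s\,\alpha(\gamma), &
\alpha(\pr_\cC\gamma)&=0.
\end{align*}
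For $y\in\Gamma(\cD)$ one has
$\alpha(\theta_yb\,\theta_y^{-1})=t+\alpha(y[G])$.
\end{cor}

\begin{proof}
The first line follows from Proposition~\ref{pr:change} applied to
$\gamma_*\xi$, together with $(**)$ and Lemma~\ref{le:linear}(b).  The
second line is symmetric.  By Lemma~\ref{le:shear}, the images of $\xi$
under $\theta_yb\,\theta_y^{-1}$ and under $b\cdot y[G]$ have the same
expansion with respect to $\cD$.  So $\alpha$ takes the same value on
these two actions, and this value is $t+\alpha(y[G])$.
\end{proof}

\subsection{Proof of the approximation lemma}
We will approximate the diagonal bimodule $\Lambda$ in two ways: in the
source by finite cell bimodules, and in the target by Postnikov
sections.

Identify $\Lambda$-bimodules with local systems of $F$-modules on
$M\times M$.  The diagonal bimodule is then $\Delta_!F$, the left Kan
extension of the constant system along $\Delta\colon M\ra M\times M$.
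Choose a CW-structure on $M$ with one vertex and finite skeleta $M^j$,
and let $P_j$ be the Kan extension of the constant system along
$M^j\ra M\times M$.  Then $P_j$ is built from finitely many free
bimodules, and the cofiber of $P_j\ra\Lambda$ has homotopy only in
degrees greater than $j$.  For any bimodule $N$, adjunction gives
\[ \Hom(P_j,N)\he C^*(M^j;\Delta^*N). \]
Let $\Lambda_n$ be the $n$th Postnikov section of the bimodule
$\Lambda$.

\begin{proof}[Proof of Lemma~\ref{le:approx}]
We use two kinds of endomorphisms of the bimodule $\Lambda$.  A class
$\omega\in H^i(M;F)$ gives $\Delta_!\omega$, of degree $-i$.  A class
$h\in H$ gives $b_*h$.  Tensoring with $\bar B$ turns both into elements
of $\cZ(\cD[G])$, which we call $\omega$ and $b_*h$.

By adjunction $b_*h$ is a section of $\Delta^*\Lambda$ over $M$, and its
value at the basepoint is $h$.  So the sections $b_*h$ with $|h|\leq n$
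trivialize the local system $\Delta^*\Lambda_n$.  It follows that
\[ \pi_*\Hom(P_j,\Lambda_n)\iso H^{-*}(M^j;F)\tens H_{\leq n}, \]
where for $\omega\in H^*(M;F)$ the element $\omega|_{M^j}\tens h$ is the
image of $\omega\cdot b_*h$.  Next consider the external product of
bimodule maps
\[ \Hom(\bar B,\bar B)\tens\Hom(P,\Lambda_n)\lra
\Hom(\bar B\tens P,\bar B\tens\Lambda_n). \]
This is an equivalence when $P$ is free of rank one, because $\Lambda_n$
has finite-dimensional homotopy.  Hence it is an equivalence for
$P=P_j$, and
\[ V_j:=\pi_*\Hom(\bar B\tens P_j,\bar B\tens\Lambda_n)\iso
\cZ(\cD)\tens H^{-*}(M^j;F)\tens H_{\leq n}. \]

The image of $z$ in $V_n$ lifts to $V_{n+1}$, and $H^*(M^{n+1};F)$ has
the same image in $H^*(M^n;F)$ as $H^*(M;F)$ does.  So $z$ has the same
image in $V_n$ as a finite sum
\[ z'=\sum_{\omega}\sum_{|h|\leq n}z_{\omega,h}[G]\cdot\omega\cdot b_*h,
\qquad z_{\omega,h}\in\cZ(\cD), \]
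where $\omega$ runs through a homogeneous basis of $H^{\leq n}(M;F)$
containing $1$.  Restricting to $V_0$ shows that $z_{1,h}=z_h$.  Every
other $\omega$ has negative degree in $\cZ(\cD[G])$.  Thus $z'$ has the
form given in the statement.

It remains to show that $d=z-z'$ vanishes on $X$ when $n$ is large.  For
a $\Lambda$-bimodule $N$ put
$X\langle N\rangle=X\tens_{\bar B\tens\Lambda}(\bar B\tens N)$.  The
module $X$ is a retract of a finite cell module, and $\bar B$ is bounded
below.  So there is a constant $c$ such that, whenever $N$ has homotopy
only in degrees greater than $n$, the spectrum
$\Hom(X,X\langle N\rangle)$ has homotopy only in degrees greater than
$n-c$.  Take $n\geq m+c$.  Then the identity of $X$ lifts to
$X\langle P_n\rangle$, and the map
\[ \pi_m\Hom(X,X)\lra\pi_m\Hom(X,X\langle\Lambda_n\rangle) \]
is injective.  Since $d$ maps to zero in $V_n$, the composite
\[ X\lra X\langle P_n\rangle\lra X\xrightarrow{\ d(X)\ }X\lra
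X\langle\Lambda_n\rangle \]
is zero.  Therefore $d(X)=0$.
\end{proof}


\section{The cancellation theorem}
\label{se:cancel}

We can now state the main technical result.  Recall that $G$ is assumed
to satisfy (G), and that $R_F(A)$ is the reduced degree zero part of the
graded center of $\pi_*(F\sm_kA)$.

\begin{thm}
\label{th:cancel}
Let $A$ and $B$ be bounded below $k$-algebras.  Suppose either that the
homotopy groups of $G$ are finite, or that some prime is zero in
$\pi_0A$.  Suppose also that one of the following holds:
\begin{enumerate}[(i)]
\item $R_F(A)$ is finite for every residue field $F$;
\item $R_F(A)$ has finitely many maximal ideals for every residue field
$F$, and $A$ and $B$ are bounded above.
\end{enumerate}
If $A[G]$ and $B[G]$ are equivalent $k$-algebras, then so are $A$ and
$B$.  If $A[G]$ and $B[G]$ are Morita equivalent over $k$, then so are
$A$ and $B$.
\end{thm}

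Put $\cC=\Mod_A$ and $\cD=\Mod_B$, and let
$\Phi\colon\cC[G]\ra\cD[G]$ be an equivalence.  The obvious candidate
for an equivalence $\cC\ra\cD$ is $\eps\Phi\eta$, but this does not work
in general.  For instance, if $A=B=k[G]$ and $\Phi$ interchanges the two
copies of $G$, then the resulting map $A\ra B$ factors through $k$.  We
will show that the only obstruction is the failure of the elements $t$
from Section~\ref{se:two} to be units, and that it can be removed by a
shear.  Note that there is one pair $s,t$ for each residue field $F$ and
each generator $\xi$ of $H_*(G;F)$.

\begin{prop}
\label{pr:criterion}
In the setting of the theorem, choose $c\geq 0$ such that $\pi_iA=0$ for
$i<-c$, and let $N\leq\infty$.  Suppose that $t$ is a unit of $R_F(A)$
for every $F$ and every generator $\xi$ of degree at most $N$.  Then the
cofiber of $A\ra\End(\eps\Phi\eta A)$ has no homotopy in degrees less
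than $N-c$.
\end{prop}

\begin{prop}
\label{pr:exchange}
For each $n\geq 1$ there is a central action $y_n\in\Gamma(\cD)$ such
that, for every $F$ and every $\xi$,
\[ \alpha(y_n[G])=(1-t)(1-st)\bigl(1-(st)^n\bigr). \]
\end{prop}

\subsection{Proofs of these statements}

\begin{proof}[Proof of Proposition~\ref{pr:criterion}]
Let $X=\Phi\eta A$, so that $\End(X)\he A[G]$.  Let $G$ act on $\End(X)$
through $b$.  The map $A\ra\End(X)$ extends to a $G$-equivariant map of
$k$-modules
\[ \phi\colon A\sm G_+\lra\End(X). \]
By Lemma~\ref{le:orbits}, the map in the statement is $\phi_{hG}$.
Homotopy orbits preserve connectivity, so it is enough to prove the
assertion for the cofiber of $\phi$.

Fix $F$, and write $E=\pi_*\bar A$ and $Z=Z(A)$.  Let
$f\colon H\ra Z\tens H$ be the ring map which sends $h$ to the value of
$b_*h$ on $\eta\bar A$.  The effect of $F\sm_k\phi$ on homotopy groups
is
\[ \phi_*\colon E\tens H\ra E\tens H,\qquad
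e\tens h\mapsto(e\tens 1)f(h). \]
We claim that $\phi_*$ is bijective in degrees at most $N-c$.

Let $J\subseteq Z$ be the ideal generated by the elements of negative
degree, so that $J^{c+1}=0$.  Let $Z'=(Z/J)_0$, regarded as a quotient
ring of $Z$.  The surjection $Z'\ra R_F(A)$ has a nil kernel.  The map
$f$ induces a $Z'$-algebra endomorphism $f'$ of $Z'\tens H$.  For a
generator $\xi$ we have $f'(\xi)=u\xi$ modulo decomposables, where
$u\in Z'$ lifts $t$.  If $|\xi|\leq N$ then $u$ is a unit.  By induction
on the degree, $f'$ is surjective in degrees at most $N$.  It is then
bijective in those degrees, as each graded piece of $Z'\tens H$ is a
finitely generated free $Z'$-module.

Now filter $E$ by the submodules $J^rE$, and filter each
$J^rE/J^{r+1}E$ by its submodules of elements of degree at least $d$.
Each resulting subquotient $V$ is a $Z'$-module concentrated in a single
degree $d\geq -c$.  The induced filtration of $E\tens H$ is finite in
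each degree and is preserved by $\phi_*$.  On $V\tens H$ the induced map
is $V\tens_{Z'}f'$, which is bijective in degrees at most $N+d$.  This
proves the claim.

So the cofiber $C$ of $\phi$ has $\pi_i(F\sm_kC)=0$ for $i\leq N-c$ and
every $F$.  If $k=\F_p$ we are done.  Otherwise, note that $\phi$ is a
rational equivalence, because either $G$ or $A$ is rationally trivial.
The groups $\pi_i(\Z\sm_kC)$ with $i<N-c$ are therefore both torsion and
torsion-free, and so they vanish.  Since $C$ is bounded below, the
Hurewicz theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:exchange}]
We use Corollary~\ref{co:rules} to compute the pair of values
$(\alpha,\beta)$ on several central actions.  On $a$ it is $(1,s)$, so
on $\pr_\cD a$ it is $(1-st,0)$.  On $b$ it is $(t,1)$, so on
$\pr_\cC b$ it is $(0,1-st)$, and on $\pr_\cD\pr_\cC b$ it is
$(-t(1-st),0)$.  Hence the product
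\[ v=(\pr_\cD a)\cdot(\pr_\cD\pr_\cC b) \]
has $\alpha(v)=(1-t)(1-st)$ and $\beta(v)=0$.

If $\gamma$ has values $(r,0)$, then $\pr_\cC\gamma$ has values
$(0,-sr)$ and $\pr_\cD\pr_\cC\gamma$ has values $(str,0)$.  It follows
that $\alpha$ takes the required value on
\[ v\cdot\bigl((\pr_\cD\pr_\cC)^n v\bigr)^{-1}. \]
This element lies in the subgroup generated by the image of $\pr_\cD$,
so it is of the form $y_n[G]$.  Its construction did not involve $F$ or
$\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cancel}]
We will find $y\in\Gamma(\cD)$ such that
\[ \tau=\eps\,\theta_y^{-1}\Phi\,\eta\colon\cC\lra\cD \]
is an equivalence.  This gives the Morita statement.  It also gives the
other statement.  Indeed, if $\Phi$ comes from an equivalence of
algebras then $\Phi\eta A\he\eta B$, and so $\tau A\he B$ by
Lemma~\ref{le:shear}.  Passing to endomorphism algebras then gives
$A\he B$.

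In case (i) put $N=\infty$.  In case (ii) let $N$ be a large integer, to
be specified at the end.  Write
\[ t_n=t+(1-t)(1-st)\bigl(1-(st)^n\bigr). \]
We first claim that for each $F$ there is an $n=n(F)$ such that $t_n$ is
a unit of $R_F(A)$ for all generators $\xi$ of degree at most $N$.  This
can be checked in the quotient fields $\kappa=R_F(A)/\mathfrak m$.
Observe that in any field
\[ st=0\ \Longrightarrow\ t_n=1, \qquad\qquad
(st)^n=1\ \Longrightarrow\ t_n=t\neq 0. \]
In case (i) the ring $R_F(A)$ is a finite product of finite fields, and
we take $n$ to be the order of its unit group.  In case (ii) there are
finitely many pairs $(\mathfrak m,\xi)$ to consider.  For a pair with
$st\neq 0$ in $\kappa$, the finitely generated subring
$F[s,t,(st)^{-1}]$ of $\kappa$ maps onto a finite field.  If $n$ is a
multiple of the order of $st$ in that field, then $t_n$ has nonzero
image there and so is nonzero in $\kappa$.  We take a common multiple of
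these orders.  This proves the claim.

Next we find a single $y$ which induces the same map on $H_*(G;F)$ as
$y_{n(F)}$, for every $F$ with $F\sm_kA\neq 0$.  If some prime is zero
in $\pi_0A$ then there is at most one such $F$, and there is nothing to
do.  Otherwise $M$ is simply connected with finite homotopy groups, so
it is the product of its primary parts $M_{(\ell)}$.  The inclusion
$\bigvee_\ell M_{(\ell)}\ra M$ is a homology isomorphism of simply
connected spaces, and hence an equivalence.  So there is a pointed map
$y\colon M\ra\Aut(\cD)$ which agrees with $y_{n(\F_\ell)}$ on
$M_{(\ell)}$ for each residue field $\F_\ell$.  This has the required
property, since $\Omega M_{(\ell)}\ra G$ is an isomorphism on mod $\ell$
homology.

Now replace $\Phi$ by $\theta_y^{-1}\Phi$.  The effect on $\cC[G]$ is to
replace the central action $b$ by $\theta_yb\,\theta_y^{-1}$.  By
Corollary~\ref{co:rules} and Proposition~\ref{pr:exchange}, this
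replaces $t$ by $t_{n(F)}$.  So Proposition~\ref{pr:criterion} applies,
and the cofiber of $A\ra\End(\tau A)$ has no homotopy in degrees less
than $N-c$.

In case (i) this cofiber is zero.  For case (ii), write $\Phi\eta A$ as
a retract of a finite cell $B[G]$-module, where $\Phi$ is the original
equivalence.  The functor $\eps\theta_y^{-1}$ takes $\eta B$ to $B$, so
$\tau A$ is a retract of a $B$-module with cells in the same dimensions.
Since $A$ and $B$ are bounded above, the homotopy of the cofiber
vanishes above a degree which does not depend on $y$.  If $N$ was chosen
so that $N-c$ exceeds this degree, the cofiber is again zero.

Thus $\tau$ takes the compact generator $A$ to a compact generator, and
induces an equivalence on its endomorphisms.  So $\tau$ is an
equivalence.
\end{proof}

\begin{remark}
\label{re:coconnective}
If $A$ and $B$ have no homotopy in positive degrees, an equivalence of
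algebras $\Phi\colon A[G]\ra B[G]$ can be cancelled without any
finiteness or lower bound.  Write $\eta$ and $\eps$ for the unit and
augmentation maps, and put $f=\eps\Phi\eta$ and $g=\eps\Phi^{-1}\eta$.
For degree reasons the restriction of $\eps\Phi$ to $k[G]$ factors
through the augmentation.  A ring map out of $A[G]$ is the product of
its restrictions to $A$ and $k[G]$, so $\eps\Phi\he f\eps$ as maps of
$k$-modules.  Hence $fg\he\id$, and likewise $gf\he\id$.
\end{remark}


\section{Applications to dgas}
\label{se:apps}

In this section we prove the results of Section~\ref{se:intro}.  It
costs nothing to treat three ring maps $k\ra K$ at once.  Each has an
associated double loop space $G$:
\[ (k,K,G)\;=\;\bigl(\Sph,\Z,\Omega^2(S^3\langle 3\rangle)\bigr),\qquad
(\Sph,\F_p,\Omega^2S^3),\qquad (\Z,\F_p,S^1). \]
Here $S^3\langle 3\rangle$ is the $3$-connected cover of $S^3$, whose
homotopy groups are finite, and $S^1=\Omega^2K(\Z,3)$.  The following
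proposition collects the known facts that we need.

\begin{prop}
\label{pr:thom}
In each of the three cases there is an equivalence of $K$-algebras
$K\sm_kK\he K[G]$, where $K$ may act through either factor.  Moreover,
$G$ satisfies condition (G) for every finite prime field.
\end{prop}

\begin{proof}
The two $K$-algebra structures are interchanged by the symmetry, so it
is enough to consider one of them.  By the theorem of Mahowald and
Hopkins, $\Z$ is the Thom spectrum of a double loop map
$\Omega^2(S^3\langle 3\rangle)\ra BGL_1(\Sph)$, and $\F_p$ is the Thom
spectrum of a double loop map $\Omega^2S^3\ra BGL_1(\Sph^\wedge_p)$.
Both identifications hold as $E_2$-ring spectra.  The stated
equivalences are the multiplicative Thom isomorphisms.  See \cite{Ma},
\cite{BCS}, and \cite[Sections 3 and 5]{AB}.  In the third case, both
sides are the first Postnikov section of the free $\F_p$-algebra on a
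class of degree one.

It follows that $H_*(\Omega^2S^3;\F_\ell)$ is the dual Steenrod algebra,
and that $H_*(\Omega^2(S^3\langle 3\rangle);\F_\ell)$ is its subalgebra
$\pi_*(\F_\ell\sm\Z)$.  For odd $\ell$ the former has generators in
degrees $2\ell^i-1$ for $i\geq 0$ and $2\ell^i-2$ for $i\geq 1$
\cite{Mi}, and the latter omits the generator of degree one.  For
$\ell=2$ they are polynomial algebras on generators of degrees
$1,3,7,\ldots$ and $2,3,7,\ldots$, respectively.  So (G) holds in the
first two cases, and it is clear for $S^1$.
\end{proof}

\begin{thm}
\label{th:general}
Let $k\ra K$ be one of the above three maps, and let $A$ and $B$ be an
admissible pair of dgas over $K$.
\begin{enumerate}[(a)]
\item The following are equivalent: $A\he B$ as $k$-algebras;
$K\sm_kA\he K\sm_kB$ as $K$-algebras, with $K$ acting through the left
factors; and $K\sm_kA\he K\sm_kB$ as $k$-algebras.
\item Suppose that $A=K\sm_kA_0$ and $B=K\sm_kB_0$ for some $k$-algebras
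$A_0$ and $B_0$.  If $A\he B$ as $k$-algebras, then $A\he B$ as
$K$-algebras.
\end{enumerate}
Both parts remain true when equivalence is replaced throughout by Morita
equivalence.
\end{thm}

\begin{proof}
We first check that Theorem~\ref{th:cancel} applies to $A$ and $B$, with
either $k$ or $K$ as the ground ring.  If $K=\Z$ then $G$ has finite
homotopy groups, and if $K=\F_p$ then $p$ is zero in $\pi_0A$.  Let $F$
be a residue field of the ground ring.  Under (F1) the groups
$\pi_i(F\sm_\Z A)$ are finite for $i\leq 0$.  The same then holds for
$\pi_i(F\sm A)$, because $F\sm\Z$ is a connective sum of shifts of $F$
of finite type.  If $K=\F_p$ then $\pi_0A$ is itself finite.  So in all
cases $R_F(A)$ is finite.  Under (F2) the ring $\pi_0\bar A$ is a
finite-dimensional algebra over the given field, so $R_F(A)$ has
finitely many maximal ideals.

For (a), each condition clearly implies the next.  Since $A$ is a
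$K$-algebra, Proposition~\ref{pr:thom} gives equivalences of
$k$-algebras
\[ K\sm_kA\he(K\sm_kK)\sm_KA\he K[G]\sm_KA\he A[G], \]
and similarly for $B$.  So the third condition says that $A[G]\he B[G]$
as $k$-algebras.  Theorem~\ref{th:cancel} with ground ring $k$ yields
the first condition.

For (b), we instead have equivalences of $K$-algebras
\[ K\sm_kA\he(K\sm_kK)\sm_kA_0\he K[G]\sm_kA_0\he A[G], \]
where $K$ acts through the leftmost factor, and similarly for $B$.  If
$A\he B$ as $k$-algebras, then extending scalars shows that
$A[G]\he B[G]$ as $K$-algebras.  Now apply Theorem~\ref{th:cancel} with
ground ring $K$.

Morita equivalence is preserved by extension and restriction of scalars.
So the same arguments apply to it, using the second assertion of
Theorem~\ref{th:cancel}.
\end{proof}

By Remark~\ref{re:coconnective}, the statements about equivalence of
algebras also hold for arbitrary dgas with no homology in positive
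degrees, such as cochain algebras.

\subsection{Proofs of the main results}
We translate Morita equivalence into the language of model categories
using the tilting theorems of Dugger and Shipley
\cite[1.4, 1.5]{tpwe}.  In our terms, they say that the module
categories of two dgas are Quillen equivalent exactly when the dgas are
Morita equivalent over $\Sph$, and additively Quillen equivalent exactly
when the dgas are Morita equivalent over $\Z$.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:extension}]
These are parts (a) and (b) of Theorem~\ref{th:general} for the map
$\Sph\ra\Z$, combined with the tilting theorems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
By \cite[3.1.1]{SS} and \cite{D}, the model category $\cM$ is Quillen
equivalent to the category of modules over the homotopy endomorphism
spectrum of $X$.  This is the ring spectrum underlying $A$, by
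\cite[1.5]{enrich}.  So $\cM$ is Quillen equivalent to the category of
$A$-modules, and likewise $\cN$ to the category of $B$-modules.  Thus
$\cM$ and $\cN$ are Quillen equivalent if and only if $A$ and $B$ are
Morita equivalent over $\Sph$.  By Theorem~\ref{th:general}(a), this
holds if and only if $Q(A)$ and $Q(B)$ are Morita equivalent over $\Z$.
The second tilting theorem finishes the proof.
\end{proof}

We end by showing that the finiteness hypothesis cannot simply be
dropped.  The example is a graded form of Hochster's counterexample to
cancellation for polynomial rings \cite{Ho}.

\begin{example}
\label{ex:hochster}
There are commutative $\F_2$-algebras $R$ having stably free modules
which are not free \cite{MK}.  So we may choose such an $R$ and a
non-free module $T$ with $T\oplus R\iso R^{n+1}$.  Let
$A=\Sym_R(T)$ and $B=\Sym_R(R^n)$, with $T$ and $R^n$ in degree $2$ and
with zero differential.  These dgas are not topologically equivalent,
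because $H_2$ is free over $H_0$ for one of them and not for the other.
On the other hand $A[x]\iso B[x]$, where $x$ has degree $2$.

Let $G=\Omega^2(S^3\langle 3\rangle)$.  The $E_2$-algebra $\F_2[G]$ has
polynomial homotopy, with one generator in degree $2$.  Each generator
gives a map from a free associative algebra on one class.  Multiplying
these maps, using the $E_2$-structure, shows that
$\F_2[G]\he\F_2[x]\tens_{\F_2}P$ for some $\F_2$-dga $P$.  So there are
equivalences of ring spectra
\[ Q(A)\he A[G]\he A[x]\tens_{\F_2}P\iso B[x]\tens_{\F_2}P\he B[G]\he
Q(B). \]
Thus $A$ and $B$ satisfy (c) of Theorem~\ref{th:main}, but not (a).
\end{example}


\end{document}
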